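\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[toc,page]{appendix}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\db}{\bar\partial}
\newcommand{\dA}{\,\mathrm{d}A}

\begin{document}

\title{\bfseries Convergence Analysis of the Summation \\
of Factorially Divergent Series \\ by Levin's Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levin's transformation has been used to sum divergent series since 1973, but it has not been known which of them it really sums. We answer this question for all series $\sum(-z)^n\mu_n$ with $\mu_n/\mu_{n-1}\sim n^\nu$, $\nu>0$. There is a radius $\varrho\in[0,\infty]$, given by a formula of Cauchy--Hadamard type in the coefficient ratios, such that the approximants converge to the Borel sum in the cut disk $|z|<\varrho$, $|\arg z|<\pi$, and are unbounded for $|z|>\varrho$. Inside the disk we obtain the leading term of the error of order $k$. Its size is $\exp\{-[2\pi(\pi-|\arg z|)+o(1)]\,k/(\nu\log k)^2\}$. Every factorially divergent generalized hypergeometric series has $\varrho=\infty$, Stirling's series has $\varrho=0$, and every intermediate radius occurs for a Stieltjes series. For the Euler series this solves a problem left open by Borghi and Weniger, and it shows that the exponent $k^{3/4}$ suggested by their numerical results has to be replaced by $k/\log^2k$.
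\end{abstract}

\tableofcontents

\section{Introduction}

Factorial divergence is typical of the asymptotic expansions of special functions and of the perturbation expansions of physics. Borel summation gives such a series a meaning, but it requires an analytic continuation that finitely many coefficients do not supply. In computations one therefore often turns to sequence transformations, which convert a finite string of partial sums into an approximation to the sum.

The transformation introduced by Levin \cite{Levin} is one of the most successful. It did very well in the comparisons of Smith and Ford \cite{SF}, and it is treated in the standard references \cite{DLMF,Sidi03,W89}. Its record on divergent series is nevertheless uneven. It sums the expansions of many special functions far better than Pad\'e approximants do \cite{W89}, but on other series it first appears to converge and then breaks down at high orders \cite{WCV}.

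For Pad\'e approximants to Stieltjes series, Carleman's condition guarantees convergence \cite{BGM}. Nothing comparable has been available for Levin's transformation. Sidi proved error bounds and convergence theorems for oscillatory and certain monotone sequences, and for power series with a positive radius of convergence \cite{Sidi79,Sidi80}. He also showed that the remainders of a class of everywhere divergent series have the asymptotic form on which the transformation is based \cite{Sidi86}.

Borghi and Weniger \cite{BW} analyzed the summation of the Euler series $\sum(-z)^nn!$ by Weniger's delta transformation, in which Pochhammer symbols replace Levin's powers. They found an error of order $\exp(-ck^{2/3})$, against $\exp(-ck^{1/2})$ for Pad\'e approximants. Borghi \cite{B26} recently extended this analysis to the coefficients $\Gamma(2n+1+q)$, and Slevinsky \cite{Slev} studied recurrences and poles of factorial Levin-type approximants to hypergeometric series. These works do not cover Levin's own transformation. Its convergence on the Euler series was left open in \cite[Sections 7.3 and 8]{BW}, where a numerical fit suggested an error $\exp(-ck^{3/4})$. We know of no earlier proof that it converges, for increasing order, on any factorially divergent series.

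In this article we determine where Levin's transformation converges, to what, and how fast. The only assumption is that the ratio of consecutive coefficients is asymptotic to a power of the index. No positivity, closed form or analytic property is assumed.

Several ingredients come from elsewhere. The use of N\"orlund--Rice integrals \cite{FS} for this problem was proposed in \cite{BW}. We use them in a two-dimensional form, through pseudoanalytic extensions in the sense of Dyn'kin \cite{Dynkin}. The growth scale $k!/(\log k)^k$ that underlies our estimates is known from the theory of difference equations as the level $1^+$ of \'Ecalle and Immink \cite{Immink}. Our saddle point resembles that of the Bell numbers \cite{deBruijn}.

Section \ref{Sec:Levin} defines the transformation and states the main theorem. Section \ref{Sec:Ext} relates the binomial sums in the transformation to pseudoanalytic extensions. The theorem is proved in Section \ref{Sec:Conv} and applied in Section \ref{Sec:Examples}. Some elementary estimates are collected in Appendix \ref{App}.

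\section{Levin's Transformation and Factorial Divergence}
\label{Sec:Levin}

\subsection{The Transformation}

We consider series with terms $a_n=(-z)^n\mu_n$ and partial sums $s_n=a_0+\dots+a_n$. The coefficients are complex, $\mu_n\neq0$ for $n\ge1$, and
\begin{equation}\label{ratio}
R_n=\frac{\mu_{n-1}}{\mu_n}\sim n^{-\nu},\qquad n\to\infty,
\end{equation}
for some $\nu>0$. A nonzero constant factor in (\ref{ratio}) can be absorbed into $z$. For a sequence $g=(g_n)_{n\ge1}$ put
\begin{equation}\label{Ak}
A_k(g)=\sum_{n=1}^{k}(-1)^{k-n}\frac{n^{k-1}g_n}{n!\,(k-n)!}.
\end{equation}
Levin's $d$ transformation with the customary parameters, written $d^{(0)}_{k-1}(1,s_0)$ in \cite{BW,W89}, is
\begin{equation}\label{Tk}
T_k(z)=\frac{A_k(s_{n-1}/a_n)}{A_k(1/a_n)}.
\end{equation}
It uses the terms $a_0,\dots,a_k$. We set $T_k=\infty$ if the denominator vanishes. The $t$ and $u$ variants are treated in Section \ref{Sub:Variants}.

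We call $f$ the \emph{Borel sum} of the series if $f$ is holomorphic for small $|z|$ in a sector of opening larger than $\nu\pi$ bisected by the positive axis, and satisfies there
\begin{equation}\label{Gevrey}
|f(z)-s_{n-1}|\le C^{n}\,n!^{\nu}|z|^n,\qquad n\ge1.
\end{equation}
By Watson's theorem there is at most one such function, and it is given by the Borel integral of order $\nu$ \cite{Balser}.

\subsection{The Radius of Convergence and the Main Result}

Define $r_k>1$, $y_k$ and $V_k$ by
\begin{equation}\label{scales}
\nu r_k\log r_k=k,\qquad y_k=\frac{k}{r_k}\sim\nu\log k,\qquad
V_k=\frac{r_k}{y_k}\sim\frac{k}{(\nu\log k)^2}.
\end{equation}
For $x>0$ and a sequence $g$ let
\begin{equation}\label{radius}
N_k(x)=y_k^{-k}\Bigl(\frac{e^{\nu+1}y_k}{x}\Bigr)^{r_k},\qquad
\frac1{\varrho(g)}=\limsup_{k\to\infty}\Bigl(\frac{|A_k(g)|}{N_k(1)}\Bigr)^{1/r_k}.
\end{equation}
The \emph{Levin radius} of the series is $\varrho=\varrho(R)$, with $R=(R_n)$ from (\ref{ratio}).

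To describe the error, let $\zeta_k(\lambda)$ be the solution near $r_k$ of
\begin{equation}\label{saddle}
\frac k\zeta+\log(k-\zeta)-(\nu+1)\log\zeta+\lambda=0.
\end{equation}
It exists for complex $\lambda$ and large $k$ (Section \ref{Sub:Saddle}). Put
\begin{equation}\label{Phi}
\Phi_k(\lambda)=k\log\frac{\zeta_k(\lambda)}{k-\zeta_k(\lambda)}+\nu\zeta_k(\lambda),\qquad
E_k^\pm(z)=e^{\Phi_k(-\log z\mp2\pi i)-\Phi_k(-\log z)}.
\end{equation}

\begin{theorem}\label{Main}
Assume only (\ref{ratio}).
\begin{enumerate}
\item[(i)] If $|z|>\varrho$, then $T_k(z)$ is unbounded. More precisely,
\[
\limsup_{k\to\infty}|T_k(z)|^{1/r_k}\ge|z|/\varrho .
\]
\item[(ii)] If $\varrho>0$, then $\nu$ is an integer and the series has a Borel sum $f$. This function is holomorphic for $0<|z|<\varrho$ on all sheets of the Riemann surface of the logarithm.
\item[(iii)] If $0<|z|<\varrho$ and $\theta=\arg z\in(-\pi,\pi)$, then $T_k(z)\to f(z)$. Locally uniformly in $z$,
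\begin{gather}
T_k(z)-f(z)=\sum_{\pm}\bigl[f(ze^{\pm2\pi i})-f(z)+o(1)\bigr]E_k^\pm(z),\label{error}\\
|E^\pm_k(z)|=\exp\bigl\{-[2\pi(\pi\pm\theta)+o(1)]V_k\bigr\}.\label{Esize}
\end{gather}
\end{enumerate}
\end{theorem}

Since $N_k(x)^{1/k}\sim1/(\nu\log k)$ for every $x$, the theorem contains a simple root test. If $\limsup_k\,(\nu\log k)\,|A_k(R)|^{1/k}$ is smaller than $1$, then $\varrho=\infty$ and the transformation converges in the whole cut plane. If it is larger than $1$, then $\varrho=0$ and the transformation diverges for every $z\ne0$.

\section{Pseudoanalytic Extensions of Sequences}
\label{Sec:Ext}

We write $\zeta=t+i\tau=re^{i\varphi}$ with $|\varphi|\le\pi$, and use $t,\tau,r$ in the same way for a variable called $\sigma$. Area measure is $\mathrm dA$. The letters $C,c$ denote positive constants that may change from line to line.

The functions to which we apply $\db=\partial/\partial\bar\zeta$ are continuous, with continuous distributional $\db$ derivative. By mollification, the product rule, composition with holomorphic functions and the Cauchy--Pompeiu formula are valid for them as usual.

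The sum (\ref{Ak}) is connected with the rational functions
\begin{equation}\label{KP}
K_k(\zeta)=\frac{\zeta^{k-2}}{(\zeta-1)\cdots(\zeta-k)},\qquad
P_k(\zeta)=k\prod_{j=1}^{k-1}\Bigl(1-\frac j\zeta\Bigr).
\end{equation}
The coefficient of $g_n$ in $A_k(g)$ is the residue of $K_k$ at $n$. If $g(\zeta)$ is bounded and $g(n)=g_n$, the Cauchy--Pompeiu formula therefore gives
\begin{equation}\label{CP}
A_k(g)=-\frac1\pi\iint_{\mathbb C}K_k(\zeta)\,\db g(\zeta)\dA,\qquad k\ge2,
\end{equation}
whenever the integral converges absolutely.

For $l<k$ the function $K_kP_l$ is $O(\zeta^{-2})$ and has all its poles in $\{1,\dots,k\}$. Also $K_kP_k=k/[\zeta(\zeta-k)]$, and $P_l$ vanishes at $1,\dots,k$ if $l>k$. Hence $A_k(P_l)=\delta_{kl}$, and every sequence has the Newton expansion
\begin{equation}\label{Newton}
g_n=\sum_{k=1}^nA_k(g)P_k(n).
\end{equation}

Define a weight by $w_x(\zeta)=1$ for $r<2$ and, for $r\ge2$, by
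\begin{equation}\label{weight}
\log w_x(\zeta)=-\nu r(\log r-1)-r\log x+(r-t)\bigl[1+\log(\nu\log r)\bigr]+|\tau|(\pi-|\varphi|).
\end{equation}
It decays like $\exp\{-[\nu+o(1)]r\log r\}$. The following estimates are proved in Appendix \ref{App}.

\begin{lemma}\label{Est}
Fix $x>0$.
\begin{enumerate}
\item[(a)] Both
\[
\sum_{n=1}^k\frac{n^{k-1}x^{-n}}{n!^{\nu+1}(k-n)!}\qquad\text{and}\qquad\iint_{\mathbb C}|K_k|\,w_x\dA
\]
are at most $N_k(x)e^{o(r_k)}$. The parts with $|n/r_k-1|\ge1/4$ and with $|r/r_k-1|\ge1/4$, respectively, are $O(N_k(x)e^{-ck})$.
\item[(b)] Uniformly for $r\ge r_k$ we have $N_k(x)|P_k(\zeta)|\le e^{-k/2+o(k)}$. For $r_k\le r\le r_k+1/2$ we have $N_k(x)|P_k(\zeta)|\le w_x(\zeta)e^{o(r)}$.
\item[(c)] As $r\to\infty$, we have $w_x(\zeta\pm1)\le r^Cw_x(\zeta)$ and $w_x(\zeta-1)\le[x+o(1)]r^\nu w_x(\zeta)$. If moreover $t\ge0$, then $w_x(\zeta+1)\le w_x(\zeta)/2$.
\end{enumerate}
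\end{lemma}

An \emph{$x$-extension} of a sequence $g$ is a bounded function on $\mathbb C$ with $g(n)=g_n$ for $n\ge1$ and $|\db g|\le Cw_x$.

\begin{proposition}\label{Ext}
If $g$ has an $x$-extension, then $\varrho(g)\ge x$. If $\varrho(g)>x$, then $g$ has an $x$-extension that vanishes near $0$. Every $x$-extension has an asymptotic expansion in nonnegative integer powers of $1/\zeta$ as $\zeta\to\infty$, uniformly in all directions.
\end{proposition}

\begin{proof}
The first assertion follows from (\ref{CP}) and Lemma \ref{Est}(a).

For the second, take $x<x_1<\varrho(g)$, so that $A_k(g)=O(N_k(x_1))$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1/2,\infty)$. Put $r_k'=\min(r_k,k-1/2)$, which equals $r_k$ for large $k$, and
\[
g(\zeta)=\sum_{k\ge1}\chi(|\zeta|-r_k')\,A_k(g)\,P_k(\zeta).
\]
The sum is locally finite and vanishes for $r\le1/2$. It interpolates the sequence by (\ref{Newton}), and it is bounded by Lemma \ref{Est}(b). For large $r$, only the $O(\log r)$ terms with $r_k\le r\le r_k+1/2$ contribute to $\db g$. Thus $|\db g|\le w_{x_1}e^{o(r)}\le Cw_x$.

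Finally, by Liouville's theorem an $x$-extension differs by a constant from $\pi^{-1}\iint\db g(\sigma)(\zeta-\sigma)^{-1}\dA$. Expanding the Cauchy kernel in powers of $\sigma/\zeta$, with remainder, gives the last assertion.
\end{proof}

The condition defining $\varrho(g)$ involves alternating binomial sums, which behave badly under nonlinear operations. The existence of an extension, in contrast, is preserved by shifts, products and quotients. This is the reason for introducing extensions.

\section{Convergence Analysis of the Levin Summation}
\label{Sec:Conv}

\subsection{Preliminaries}

From now on $g_n=s_{n-1}/a_n$, with $g_0=0$. This sequence satisfies
\begin{equation}\label{rec}
g_n=-\frac{R_n}{z}\,(1+g_{n-1}),
\end{equation}
and so $g_n\to0$. By (\ref{ratio}) we have $|\mu_n|=n!^\nu e^{o(n)}$. Lemma \ref{Est}(a), applied with $x$ arbitrarily close to $|z|$, gives for every $z\neq0$
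\begin{equation}\label{denbound}
|A_k(1/a_n)|\le N_k(|z|)\,e^{o(r_k)}.
\end{equation}

\subsection{Divergence Outside the Disk}
\label{Sub:Div}

Suppose that $\limsup_k|T_k(z)|^{1/r_k}<|z|/x$ for some $x>0$. By (\ref{Tk}) and (\ref{denbound}), $|A_k(g)|\le N_k(x)$ for large $k$. Hence $g$ has an $x'$-extension for every $x'<x$. This extension has a limit at infinity, and the limit is $0$ because $g_n\to0$.

For large $|\zeta|$ we can therefore define
\[
R(\zeta)=-\frac{z\,g(\zeta)}{1+g(\zeta-1)}.
\]
By (\ref{rec}) this function takes the values $R_n$ at large integers. With a smooth cutoff we complete it on a bounded set so that it takes these values at all positive integers. Lemma \ref{Est}(c) gives $|\db R|\le r^Cw_{x'}$ for large $r$. So $R$ has an $x''$-extension for every $x''<x'$, and Proposition \ref{Ext} yields $\varrho\ge x$. This proves part (i) of Theorem \ref{Main}.

\subsection{Interpolation of the Coefficients and the Partial Sums}

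In the rest of Section \ref{Sec:Conv} we assume $\varrho>0$. Fix $x<\varrho$ and an $x$-extension $R(\zeta)$ with $R(0)=0$. The variable $z$ satisfies $0<|z|<x$ and lies on the Riemann surface of the logarithm. Constants are locally uniform in $z$.

Comparing the asymptotic expansion of $R(\zeta)$ with (\ref{ratio}), we see that $\nu$ is an integer and that, for some $b\in\mathbb C$,
\[
R(\zeta)=\zeta^{-\nu}\bigl[1+b/\zeta+O(\zeta^{-2})\bigr].
\]
Thus $\epsilon(\zeta)=\log[\zeta^{\nu-1}(\zeta-b)R(\zeta)]$ is $O(\zeta^{-2})$. For $t\ge t_0$, with $t_0$ large, define
\begin{equation}\label{mu}
\mu(\zeta)=\kappa\,\Gamma(\zeta+1)^{\nu-1}\Gamma(\zeta+1-b)\,e^{\eta(\zeta)},\qquad
\eta(\zeta)=\sum_{l\ge1}\epsilon(\zeta+l)=O(1/t).
\end{equation}
Then $\mu(\zeta-1)=R(\zeta)\mu(\zeta)$. We use this relation to define $\mu$ on all of $\mathbb C$, and we choose $\kappa\ne0$ so that $\mu(n)=\mu_n$ for $n\ge0$. Stirling's formula and Lemma \ref{Est}(c) give
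\begin{equation}\label{mubound}
|\mu(\zeta)|\le Cr^{\nu t+C}e^{-\nu(t+|\tau\varphi|)},\qquad
|\db\eta(\zeta)|\le Cr^\nu w_x(\zeta),\qquad t\ge t_0.
\end{equation}
For $t<t_0$ write $\mu(\zeta)=R(\zeta+1)\cdots R(\zeta+l)\mu(\zeta+l)$ with $l=\lceil t_0-t\rceil$. Since $|R(\zeta+j)|\le C\max(1,r-j)^{-\nu}$, this gives $|\mu(\zeta)|\le C^rr^{\nu t}$ for $r\ge2$.

The function $\mu$ is nearly holomorphic in the half-plane $t>t_0$. Indeed,
\[
h(\zeta)=\frac{e^{-\zeta}}\pi\iint_{\Re\sigma>t_0}\frac{e^\sigma\,\db\eta(\sigma)}{\zeta-\sigma}\dA
\]
satisfies $\db h=\db\eta$ and $h=O(e^{-t})$ there. Hence $\mu_*=\mu e^{-h}$ is holomorphic for $t>t_0$.

Next we interpolate $g_n$ by
\begin{equation}\label{g}
g(\zeta)=\sum_{l\ge1}(-z)^{-l}R(\zeta)R(\zeta-1)\cdots R(\zeta-l+1).
\end{equation}
Only a bounded number of factors in each product exceed $|z|/2$ in modulus. So the series converges uniformly, and $g$ is bounded. It satisfies $g(\zeta)=-R(\zeta)[1+g(\zeta-1)]/z$ and $g(0)=0$, whence $g(n)=g_n$. Termwise differentiation gives $\db g=\mathcal Gp$, where
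\begin{gather}
p(\sigma)=-z^{-1}[1+g(\sigma-1)]\,\db R(\sigma)=O(w_x(\sigma)),\notag\\
(\mathcal Gp)(\zeta)=\sum_{l\ge0}(-z)^{-l}R(\zeta)\cdots R(\zeta-l+1)\,p(\zeta-l).\label{G}
\end{gather}
Let $x'<|z|$. By Lemma \ref{Est}(c), the quotient $|R(\zeta)|w_{x'}(\zeta-1)/[|z|w_{x'}(\zeta)]$ is bounded, and outside a bounded set it stays below a constant smaller than $1$. Consequently, for any function $q$,
\begin{equation}\label{Gbound}
|\mathcal Gq|\le Cw_{x'}\sup|q/w_{x'}|.
\end{equation}

\subsection{Integral Representation for the Sum}

Put $Q(\sigma)=-z^\sigma\mu(\sigma)p(\sigma)$. Then (\ref{G}) becomes
\begin{equation}\label{dbarg}
z^\zeta\mu(\zeta)\,\db g(\zeta)=-\sum_{l\ge0}(-1)^lQ(\zeta-l).
\end{equation}
The bounds on $\mu$ and (\ref{weight}) show that, for large $r$,
\[
\log\bigl(|z^\sigma\mu(\sigma)|\,w_x(\sigma)\bigr)\le-r\log\frac x{|z|}-(r-t)\bigl[\nu\log r-O(\log\log r)\bigr]+O(|\tau|+\log r).
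\]
The term $O(|\tau|)$ can be absorbed, because $|\tau|\le\sqrt{2r(r-t)}\le\varepsilon(r-t)\log r+r/(\varepsilon\log r)$ for every $\varepsilon>0$. Therefore
\begin{equation}\label{Qbound}
|Q(\sigma)|\le C\exp\Bigl\{-cr-\frac\nu2(r-t)\log r\Bigr\},\qquad r\ge2.
\end{equation}
By (\ref{mubound}), $z^\sigma\db\mu(\sigma)$ obeys the same bound for $t\ge t_0$. We define
\begin{equation}\label{f}
f(z)=\iint_{\mathbb C}\frac{Q(\sigma)}{\sin\pi\sigma}\dA.
\end{equation}
This function is holomorphic for $0<|z|<x$ on every sheet. Since $g$ is single-valued in $z$,
\begin{equation}\label{fm}
f(ze^{2\pi im})=\iint_{\mathbb C}e^{2\pi im\sigma}\frac{Q(\sigma)}{\sin\pi\sigma}\dA,\qquad m\in\mathbb Z.
\end{equation}

We now show that $f$ is the Borel sum. Let $|\arg z|\le(\nu+1)\pi/2$ and $n>t_0+1$. Let $S_n$ be the strip $|t-n|<1/2$, and put
\[
f_n=s_{n-1}-\frac1{2i}\int_{\Re\zeta=n-1/2}\frac{z^\zeta\mu(\zeta)}{\sin\pi\zeta}\,\mathrm d\zeta,
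\]
with the line oriented upwards. By (\ref{mubound}), the integrand is bounded by $C|z|^tr^{\nu t+C}e^{-\pi|\tau|/2}$.

The function $u=z^\zeta\mu g$ satisfies $u(\zeta+1)+u(\zeta)=-z^\zeta\mu(\zeta)$ and $u(n)=(-1)^ns_{n-1}$. The Cauchy--Pompeiu formula for $u/\sin\pi\zeta$ on $S_n$, followed by (\ref{dbarg}), gives
\[
f_n=-\iint_{S_n}\frac{\db u}{\sin\pi\zeta}\dA
=\iint_{\Re\sigma<n+1/2}\frac{Q}{\sin\pi\sigma}\dA-\iint_{S_n}\frac{g\,z^\zeta\db\mu}{\sin\pi\zeta}\dA.
\]
Hence $f_n\to f(z)$. The same formula for $z^\zeta\mu/\sin\pi\zeta$ gives
\[
f_{n+1}-f_n=-\iint_{S_n}\frac{z^\zeta\db\mu}{\sin\pi\zeta}\dA.
\]
Summing over the strips, we obtain
\begin{equation}\label{MB}
f(z)-s_{n-1}=-\frac1{2i}\int_{\Re\zeta=n-1/2}\frac{z^\zeta\mu}{\sin\pi\zeta}\,\mathrm d\zeta-\iint_{\Re\zeta>n-1/2}\frac{z^\zeta\db\mu}{\sin\pi\zeta}\dA.
\end{equation}
For $|z|\le x/2$ the first term is at most $C^nn!^\nu|z|^{n-1/2}$. The second is at most $C(2|z|/x)^{n-1/2}$, by comparison with the point of modulus $x/2$ on the same ray. Using (\ref{MB}) with $n+1$ in place of $n$, and adding $|a_n|$, we get (\ref{Gevrey}) for large $n$, and hence for all $n$. The sector has opening $(\nu+1)\pi$, so $f$ is the Borel sum. Since $x<\varrho$ was arbitrary, part (ii) is proved.

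\subsection{Saddle Points and Shifted Sums}
\label{Sub:Saddle}

From now on $|\theta|<\pi$ and $\lambda=-\log z$. We write $V=V_k$ and $y=y_k$. Put
\begin{equation}\label{psi}
\psi_k(\zeta)=\frac{\zeta^{k-1}z^{-\zeta}}{\Gamma(\zeta+1)\,\Gamma(k+1-\zeta)\,\mu_*(\zeta)}.
\end{equation}
Consider the rectangle $\mathcal B=\{r_k/2\le t\le2r_k,\ |\tau|\le r_k/4\}$. On $\mathcal B$, and within distance $1$ of it, Stirling's formula and (\ref{mu}) give
\begin{gather}
\psi_k(\zeta)=c_k\,(\zeta/r_k)^{b-(\nu+3)/2}\,e^{F_k(\zeta)+\lambda\zeta}\,[1+o(1)],\label{psiasy}\\
F_k(\zeta)=k\log\zeta+k-(k-\zeta)\log(k-\zeta)-(\nu+1)\zeta\log\zeta+\nu\zeta.\notag
\end{gather}
Here $c_k$ does not depend on $z$ or $\zeta$, and $\log|c_k|=O(\log k)$. Moreover,
\begin{equation}\label{F2}
F_k'(\zeta)=\frac k\zeta-y+O(\log y),\qquad F_k''(\zeta)=-\frac k{\zeta^2}\,[1+O(1/y)].
\end{equation}
In particular, $\Re F_k''\le-c/V$ on $\mathcal B$.

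Equation (\ref{saddle}) is the saddle point equation $F_k'(\zeta)+\lambda=0$, and $\Phi_k(\lambda)$ is the critical value of $F_k(\zeta)+\lambda\zeta$. Let $\lambda$ range over a bounded set. By Rouch\'e's theorem there is exactly one solution in $|\zeta-r_k|<r_k/4$, and $\zeta_k(\lambda)=r_k+O(V\log y)$. It is real for real $\lambda$. Furthermore
\[
\Phi_k'=\zeta_k,\qquad \Phi_k''=-1/F_k''(\zeta_k)=V[1+o(1)].
\]
It follows that
\begin{equation}\label{gauss}
\Im\zeta_k(\lambda)=[\Im\lambda+o(1)]V,\qquad
\Re\Phi_k(\lambda)=\Phi_k(\Re\lambda)-\bigl[\tfrac12(\Im\lambda)^2+o(1)\bigr]V.
\end{equation}
This proves (\ref{Esize}).

Since $F_k(r_k)=\nu r_k-(k-r_k)\log(y-1)$, we also have
\[
\Phi_k(\Re\lambda)=\log N_k(|z|)+o(r_k).
\]
We call a quantity \emph{negligible} if it is $O(e^{\Phi_k(\Re\lambda)-MV})$ for every $M$. As $V=o(r_k)$, anything that is $O(N_k(|z|)e^{-cr_k})$ is negligible.

We need two bounds on $\psi_k$. The function $F_k$ is real and concave on the real part of $\mathcal B$, and $|F_k''|\le6/V$ on $\mathcal B$ for large $k$. Hence
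\begin{equation}\label{psibound}
|\psi_k(\zeta)|\le C|c_k|\exp\bigl\{\Phi_k(\Re\lambda)+\pi|\tau|+3\tau^2/V\bigr\},\qquad\zeta\in\mathcal B.
\end{equation}
Within distance $1$ of the two vertical sides, the bound $F_k''(t)\le-c/V$ supplies an additional factor $e^{-ck}$. So $\psi_k$ is negligible there as long as $\tau=O(V)$.

For a fixed integer $m$ let
\[
I_m=\int_{r_k/2}^{2r_k}\psi_k(t)\,e^{-2\pi imt}\,\mathrm dt.
\]
Move the path to the horizontal line through $\zeta_k(\lambda-2\pi im)$. The vertical pieces are negligible. On that line the real part of the exponent is concave, with its maximum at the saddle point. Laplace's method gives
\begin{equation}\label{Im}
I_m=c_k\sqrt{2\pi V}\,e^{\Phi_k(\lambda-2\pi im)}\,[1+o(1)],
\end{equation}
and the integral of the modulus along that line is $O(|I_m|)$.

Put $J=|I_2|+|I_{-2}|$. By (\ref{gauss}), negligible quantities are $o(J)$, and
\begin{equation}\label{order}
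J=o(|I_1|+|I_{-1}|),\qquad I_{\pm1}/I_0=E_k^\pm(z)[1+o(1)]\to0.
\end{equation}

\begin{lemma}\label{Poisson}
Uniformly for $|\Im\sigma|\le V$,
\[
\sum_{l\in\mathbb Z:\ \sigma+l\in\mathcal B}\psi_k(\sigma+l)=\sum_{m=-1}^1e^{2\pi im\sigma}I_m+O\bigl(e^{4\pi|\Im\sigma|}J\bigr).
\]
\end{lemma}

\begin{proof}
Let $X=e^{2\pi i(\zeta-\sigma)}$. The sum equals $\oint\psi_k(\zeta)(X-1)^{-1}\mathrm d\zeta$ over a rectangle around the points $\sigma+l$. Take its vertical sides at distance $1/2$ from the first and last of these points. They give negligible contributions.

Take the lower side through $\zeta_k(\lambda-4\pi i)$ and the upper side through $\zeta_k(\lambda+4\pi i)$. By (\ref{gauss}), they lie below $-2V$ and above $2V$, respectively. On the lower side $(X-1)^{-1}=X^{-1}+O(|X|^{-2})$, and on the upper side $(X-1)^{-1}=-1-X+O(|X|^2)$. By Cauchy's theorem the three explicit terms give the sum over $m$, up to negligible quantities. The two remainders are bounded by the estimate following (\ref{Im}), with $m=\pm2$.
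\end{proof}

\subsection{Asymptotic Estimate of the Levin Convergence Rate}

We begin with the denominator of (\ref{Tk}). The $n$th term of $(-1)^kA_k(1/a_n)$ is $\psi_k(n)e^{-h(n)}$ for $n\in\mathcal B$. The terms outside $\mathcal B$ are negligible by Lemma \ref{Est}(a). The factor $e^{-h(n)}=1+O(e^{-r_k/2})$ may be dropped, by (\ref{psibound}). Lemma \ref{Poisson} with $\sigma=0$ gives
\begin{equation}\label{den}
(-1)^kA_k(1/a_n)=I_{-1}+I_0+I_1+O(J).
\end{equation}

For the numerator we use (\ref{CP}) with $\db g=\mathcal Gp$. Let $\delta=1/40$. Split $p=p_1+p_2$, where $p_1$ is the restriction of $p$ to the disk $|\sigma|\le\delta r_k$.

For $x'<|z|$ we have $|p_2|\le C(|z|/x)^{\delta r_k}w_{x'}$. By (\ref{Gbound}) and Lemma \ref{Est}(a), the contribution of $\mathcal Gp_2$ is at most
\[
N_k(|z|)\,(|z|/x)^{\delta r_k}\,(|z|/x')^{r_k}\,e^{o(r_k)}.
\]
This is negligible if $x'$ is close enough to $|z|$.

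The function $\mathcal Gp_1$ is $O(w_{x'})$, uniformly in $k$. It vanishes unless $|\tau|\le\delta r_k$ and $t\ge-\delta r_k$. Points of this half-strip outside $\mathcal B$ satisfy $|r/r_k-1|\ge1/4$, so their contribution is negligible by Lemma \ref{Est}(a). Inside $\mathcal B$ we use (\ref{dbarg}), with $Q$ restricted to the same disk, and the identity
\[
K_k(\zeta)=(-1)^k\frac{\pi}{\sin\pi\zeta}\,\frac{\zeta^{k-1}}{\Gamma(\zeta+1)\Gamma(k+1-\zeta)}.
\]
After the substitution $\zeta=\sigma+l$ we find, up to a negligible quantity,
\begin{equation}\label{num0}
(-1)^kA_k(g)=\iint_{|\sigma|\le\delta r_k}\frac{Q(\sigma)}{\sin\pi\sigma}\sum_{l:\ \sigma+l\in\mathcal B}\psi_k(\sigma+l)\,e^{-h(\sigma+l)}\dA.
\end{equation}

Consider the part of this integral with $|\tau|\ge V$. There $r-t\ge\tau^2/(2r)$ and $\nu\log r\ge[1-o(1)]y$. For large $k$, using $r\le\delta r_k$, we get
\[
\frac\nu2(r-t)\log r\ge\frac{y\tau^2}{5r}\ge\frac{4\tau^2}{V}+\frac{y\tau^2}{10r}.
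\]
Combining this with (\ref{Qbound}) and the inequality of the arithmetic and geometric means, we obtain
\begin{equation}\label{Qfar}
|Q(\sigma)|\le C\exp\bigl\{-cr-c\sqrt y\,|\tau|-4\tau^2/V\bigr\}.
\end{equation}
Since $y\to\infty$, (\ref{psibound}) and (\ref{Qfar}) show that this part of (\ref{num0}) is negligible.

In the remaining part, $|\tau|\le V$, we drop the factor $e^{-h}$ as before and apply Lemma \ref{Poisson}. The error term contributes $O(J)$, because $e^{4\pi|\tau|}Q/\sin\pi\sigma$ is integrable. In the three main terms the integration may be extended to all of $\mathbb C$ with a negligible error. This follows from (\ref{Qfar}) for $|\sigma|\le\delta r_k$, and from (\ref{Qbound}) at the points $ze^{2\pi im}$ for $|\sigma|>\delta r_k$. By (\ref{fm}),
\begin{equation}\label{num}
(-1)^kA_k(g)=f(ze^{-2\pi i})\,I_{-1}+f(z)\,I_0+f(ze^{2\pi i})\,I_1+O(J).
\end{equation}

Dividing (\ref{num}) by (\ref{den}) and using (\ref{order}) gives (\ref{error}). All estimates were locally uniform in $z$, so the proof of Theorem \ref{Main} is complete. \qed

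\medskip
Equations (\ref{den}) and (\ref{num}) have a simple meaning. Levin's approximant is a weighted mean of the values of $f$ on the sheets above $z$, and the weights are roughly Gaussian in $\arg z$. The principal sheet dominates as long as $|\theta|<\pi$. The rate in (\ref{Esize}) cannot be improved.

\begin{corollary}\label{Sharp}
For all $z$ in the cut disk outside a discrete set,
\[
\limsup_{k\to\infty}\frac{(\nu\log k)^2}{k}\log|T_k(z)-f(z)|=-2\pi(\pi-|\theta|).
\]
\end{corollary}

\begin{proof}
The jumps $f(ze^{\pm2\pi i})-f(z)$ do not vanish identically. Otherwise $f$ would be single-valued, and by (\ref{MB}) bounded, near $0$, and the series would converge. So the jumps vanish only on a discrete set, which we exclude.

For $\theta\neq0$ one term of (\ref{error}) dominates, and the claim follows. For $\theta=0$ the numbers $E_k^\pm$ are complex conjugates. The phase of $E_k^+$ is $\Im\Phi_k(\lambda-2\pi i)\sim-2\pi r_k$. If $k$ is regarded as a real variable, the derivative of this phase is $\arg[\zeta_k/(k-\zeta_k)]$, taken at $\lambda-2\pi i$, which tends to $0$. The phases are therefore dense modulo $2\pi$, and the two terms cannot cancel for all large $k$.
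\end{proof}

\subsection{The $t$ and $u$ Variants}
\label{Sub:Variants}

Assume also $\mu_0\ne0$. Levin's $t$ and $u$ transformations use the remainder estimates $a_n$ and $(n+1)a_n$ in place of $a_{n+1}$. Theorem \ref{Main} holds for both, with the same $\varrho$.

Since $A_k(1)=0$ for $k\ge2$, the $t$ transformation is (\ref{Tk}) applied to the series $0+a_0+a_1+\cdots$. This shifts the sequence $R_n$ by one place, which leaves $\varrho$ unchanged by Proposition \ref{Ext} and Lemma \ref{Est}(c).

Since $A_k(1/n)=0$ for $k\ge3$, the $u$ transformation is $A_k(g_n/n)/A_k(1/(na_n))$ for the same shifted series. In the convergence proof, $K_k$ and $\psi_k$ are divided by $\zeta$, which only changes $c_k$ and the power in (\ref{psiasy}). In Section \ref{Sub:Div} one first obtains an extension of $g_n/n$. It is $O(\zeta^{-2})$ because $g_n\to0$, and multiplication by $\zeta$ gives the required extension of $g_n$.

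\section{Applications}
\label{Sec:Examples}

\subsection{Generalized Hypergeometric Series}

Suppose that $R_n$ coincides, for large $n$, with a function holomorphic at infinity. Then it has an extension for which $\db R$ has compact support, so $\varrho=\infty$. Rational functions are a special case.

\begin{corollary}
Levin's $d$, $t$ and $u$ transformations sum every nonterminating series ${}_pF_q(\alpha_1,\dots,\alpha_p;\beta_1,\dots,\beta_q;-z)$ with $p\ge q+2$ to its Borel sum, locally uniformly in $\mathbb C\setminus(-\infty,0]$. The error is given by (\ref{error}) with $\nu=p-q-1$.
\end{corollary}

The parameters may be complex, and the series may diverge like any positive integer power of $n!$. The corollary covers the asymptotic expansions of the exponential integral, the complementary error function, and the Bessel and Whittaker functions $K_\alpha$ and $W_{\kappa,\mu}$. It also covers series with coefficients such as $(3n)!$, which violate Carleman's condition.

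\subsection{The Euler Series}

For $\mu_n=n!$ the Borel sum is $\mathcal E(z)=z^{-1}e^{1/z}E_1(1/z)$, where $E_1$ is the exponential integral. Its jumps are $\mathcal E(ze^{\pm2\pi i})-\mathcal E(z)=\pm2\pi i\,e^{1/z}/z$, and they never vanish. For $z>0$, (\ref{error}) becomes
\begin{equation}\label{Euler}
T_k(z)-\mathcal E(z)=-\frac{4\pi}{z}\,e^{1/z}\bigl[\Im E_k^+(z)+o(|E_k^+(z)|)\bigr],
\end{equation}
where
\[
|E_k^+(z)|=\exp\Bigl\{-[2\pi^2+o(1)]\frac k{\log^2k}\Bigr\}.
\]
This is the counterpart, for Levin's transformation, of the estimates of Borghi and Weniger \cite{BW} for delta and Pad\'e. It confirms their expectation that Levin's transformation is eventually the fastest of the three on this series, and it accounts for the oscillations they observed.

It also rules out the model $\exp(-ck^{3/4})$, since the error is eventually smaller than $\exp(-k^\gamma)$ for every $\gamma<1$. That a power law fits over a limited range is not surprising. The local exponent $\mathrm d\log V_k/\mathrm d\log k=1-2/(1+y_k)$ approaches $1$ only logarithmically.

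\subsection{Stieltjes Series with a Finite or Vanishing Radius}

Let $\mu_n=n!+\gamma^n$ with $\gamma>0$. This adds one point mass to the measure of the Euler series. We have $R_n=1/n+O(\gamma^n/n!)$ and $A_k(1/n)=0$ for $k\ge3$, so Lemma \ref{Est}(a) gives $\varrho\ge1/\gamma$. The Borel sum $\mathcal E(z)+1/(1+\gamma z)$ has a pole of modulus $1/\gamma$, so part (ii) gives $\varrho\le1/\gamma$. Thus every finite positive radius occurs for a Stieltjes series that satisfies Carleman's condition. Pad\'e approximants sum this series in the whole cut plane, whereas Levin's transformation diverges for every $z>1/\gamma$.

Parts (i) and (ii) also give a general obstruction.

\begin{corollary}
Assume (\ref{ratio}). If $\nu$ is not an integer, or if the series has no Borel sum, or if the Borel sum has singularities arbitrarily close to the origin on the Riemann surface of the logarithm, then $T_k(z)$ is unbounded for every $z\neq0$.
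\end{corollary}

Stirling's series is an example. With $z=(\pi X)^{-2}$, the function
\[
X\bigl[\log\Gamma(X)-(X-\tfrac12)\log X+X-\tfrac12\log2\pi\bigr]
\]
has the expansion $\sum(-z)^n\mu_n$, where $\mu_n=\pi^{2n}|B_{2n+2}|/[(2n+1)(2n+2)]$ and $B_j$ are the Bernoulli numbers. These coefficients satisfy (\ref{ratio}) with $\nu=2$. The standard remainder bounds \cite[\S5.11(ii)]{DLMF} give (\ref{Gevrey}) for $|\arg z|\le3\pi/2$, so the function is the Borel sum. It is singular at $X=-1,-2,\dots$, and the corresponding points $z$ accumulate at $0$ along $\arg z=\pm2\pi$. Hence Levin's transformation of Stirling's series diverges for every finite $X\neq0$.

\section{Conclusions and Outlook}

On a factorially divergent series, Levin's transformation has a radius of convergence, much as a power series does. The radius can be read off from the coefficient ratios by (\ref{radius}). Within it the limit is the Borel sum, and the error decays almost geometrically, at the exact rate of Corollary \ref{Sharp}. The price of this speed is sensitivity. A singularity of the sum on any sheet, however remote, bounds the radius by its modulus.

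Theorem \ref{Main} leaves open the behavior on the circle $|z|=\varrho$ and on the part of the cut inside it. Its $o(1)$ terms may decay slowly, so (\ref{error}) is an asymptotic statement and not an error bound for small orders. We have not treated coefficients whose ratios fail to satisfy (\ref{ratio}), nor the transformations $d^{(m)}$ of Levin and Sidi \cite{Sidi03} with $m\ge2$. The latter are designed for terms that satisfy recurrences of higher order, and they are the natural next case.

\begin{appendices}
\section{Estimates for the Kernel and the Weight}
\label{App}

We prove Lemma \ref{Est}. Write $y=y_k$, $d(\zeta)=\min(1,\operatorname{dist}(\zeta,\{1,2,\dots\}))$ and
\[
H(\zeta)=t(\log r-1)+|\tau|(\pi-|\varphi|).
\]
Stirling's formula and the reflection formula give, for $r\ge2$,
\begin{equation}\label{A1}
|\Gamma(1-\zeta)|^{-1}\le Cr^Ce^{H(\zeta)},\qquad|\Gamma(1-\zeta)|\le Cr^Ce^{-H(\zeta)}/d(\zeta).
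\end{equation}
For $r\le k/2$, Taylor's formula for $\log\Gamma$ at $k+1$ gives
\begin{equation}\label{A2}
\prod_{j=1}^k\Bigl|1-\frac\zeta j\Bigr|=\frac{|\Gamma(k+1-\zeta)|}{k!\,|\Gamma(1-\zeta)|}=\frac{k^{-t}\,e^{O(1+r^2/k)}}{|\Gamma(1-\zeta)|}.
\end{equation}
Put
\[
G_k(r)=k\log r-\nu r\log r+r\log(k/r)+(\nu+1-\log x)\,r.
\]
By (\ref{scales}) and (\ref{radius}), $G_k(r_k)=\log[k!\,N_k(x)]+O(\log k)$. For $r=vr_k$,
\[
G_k(r)-G_k(r_k)=-k(v-1-\log v)+r_k\bigl[(v-1)(\log y+\nu+1-\log x)-(\nu+1)v\log v\bigr].
\]
For $0<v\le y$, the last bracket is $O(|v-1|\log y)$. Also $v-1-\log v\ge c\min(|v-1|,|v-1|^2)$ and $k=yr_k$. So, for every fixed $C$ and $0<v\le y$,
\begin{equation}\label{A3}
G_k(r)+Cr_k|v-1|\log y\le G_k(r_k)-\frac k2(v-1-\log v)+O\Bigl(\frac{r_k\log^2y}{y}\Bigr).
\end{equation}

\emph{Proof of (a).} Since $k!/(k-n)!\le k^n$ and $n!\ge(n/e)^n$, the $n$th term of the sum is at most $e^{G_k(n)}/k!$. Both assertions about the sum follow from (\ref{A3}).

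For $2\le r\le k/2$, formulas (\ref{weight}), (\ref{A1}) and (\ref{A2}) give
\[
\log\bigl[k!\,|K_k|\,w_x\,d\bigr]\le G_k(r)+(r-t)\log\frac{\nu r\log r}{k}+O\Bigl(\frac{r^2}k+\log k\Bigr).
\]
The middle term is nonpositive for $v\le1$. For $v\ge1$ and large $k$ it is at most $4r\log v=O(r_k(v-1)\log y)$. Moreover $r^2/k=O(V_k+r_k|v-1|)$. Thus (\ref{A3}) applies. The integral of $1/d$ over this region is $O(k^2)$, so both assertions hold for this part of the integral.

For $r<2$ we have $|K_k|\le C^k/(k!\,d)$. For $r>k/2$ we have $|K_k|\le C^k/d$ and, for large $k$, $w_x\le e^{-(\nu/2)r\log r}$. These two regions contribute $O(e^{-ck\log k})$. This is $O(N_k(x)e^{-k})$, because $\log N_k(x)=-k\log y+o(k)$.

\emph{Proof of (b).} If $k\le3r$, then $|P_k|\le k4^k$, and the first bound is clear. If $k>3r$ and $r\ge r_k$, comparison with an integral gives
\[
\log\frac{|P_k|}k\le(k+r)\log\Bigl(1+\frac kr\Bigr)-k\le k\log(1+y)-\frac k2.
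\]
Together with $\log N_k(x)=-k\log y+o(k)$, this proves the first bound.

If $r_k\le r\le r_k+1/2$, then $k=\nu r\log r+O(\log r)$. Hence
\[
\log\frac{k!\,N_k(x)}{r^k}=-\nu r\log r+r\bigl[\log(\nu\log r)+\nu+1-\log x\bigr]+o(r).
\]
We have $|P_k|=k!\,r^{1-k}\prod_{j<k}|1-\zeta/j|$. By (\ref{A1}) and (\ref{A2}), the logarithm of the last product is at most
\[
-t\bigl[1+\log(\nu\log r)\bigr]+|\tau|(\pi-|\varphi|)+o(r).
\]
The sum of the last two expressions is $\log w_x(\zeta)+o(r)$.

\emph{Proof of (c).} Differentiation of (\ref{weight}) gives
\[
\frac{\partial}{\partial t}\log w_x=-(\nu\log r+\log x)\cos\varphi-(1-\cos\varphi)\bigl[\log\log r+O(1)\bigr].
\]
This is $O(\log r)$. For large $r$ it is at least $-\nu\log r-\log x$. In the half-plane $t\ge0$ it tends to $-\infty$ as $r\to\infty$. Integration over a horizontal segment of length $1$ gives the three assertions. \qed
\end{appendices}

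\end{document}
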